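\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tA}{{\widetilde A}}
\newcommand{\tP}{{\widetilde P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Higher sumsets and the Frobenius problem]
  {Higher sumsets and the Frobenius problem\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sumsets, multidimensional Frobenius problem, lattice polytopes}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $A\seq\Z^d$ be a set of $n\ge d+2$ points whose differences generate
$\Z^d$, and let its convex hull $P$ have centroid $\gamma$ and normalized
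volume $V$. We show that for $m\ge t:=(d+1)V/(n-d-1)$ the $m$-fold sumset
$mA$ contains every lattice point of $t\gamma+(m-t)P$, provided that
$V/(n-d-1)\ge Cd^8$ with an absolute constant $C$. This carries over to all
dimensions Dixmier's bound for the Frobenius number, conjectured by Erd\H os
and Graham, and Lev's theorem on long blocks in sumsets. For all $d$ and $n$
the value of $t$ is best possible up to an additive term $3(d+1)$. We also
describe the sets for which it is close to optimal.
\end{abstract}

\maketitle

\section{Background, motivation, and main results}

Let $A$ be a set of $n\ge 3$ coprime integers with smallest element $0$ and
largest element $l$, and write $mA$ for the set of all sums of $m$ elements
of $A$, with repetitions allowed. Nathanson~\cite{N} showed that for large
$m$ this sumset is the interval $[0,ml]$ with a fixed finite pattern deleted
at each end. Granville and Walker~\cite{GW} proved that the description is
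valid from $m=l-n+2$ on. Lev~\cite{L22} gave a sharp estimate for the block of
consecutive integers between the two patterns, along with a stability theorem.

The block itself appears much earlier, when $m$ is of order $l/n$. Erd\H os
and Graham~\cite{EG} conjectured, and Dixmier~\cite{D} proved, that the
largest integer outside the semigroup generated by $A$ is at most about
$l^2/(n-2)$. The corresponding statement for the individual sumsets, which
sharpens a result of S\'ark\"ozy~\cite{Sa}, reads as follows in a slightly
weakened form.

\begin{theorem}[Lev {\cite[Theorem~1]{L97}}]\label{t:lev}
Suppose that $A$, $n$, and $l$ are as above, and let
$k:=\lfloor(l-1)/(n-2)\rfloor$. If $m\ge 2k$, then $mA$ contains all integers
of the interval $[kl,(m-k)l]$.
\end{theorem}

We are concerned with the same question in $\Z^d$. Call a finite set
$A\seq\Z^d$ \emph{spanning} if $A-A$ generates $\Z^d$. Let $P$ be the convex
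hull of $A$, let $\gamma$ be the centroid of $P$, and let $V:=d!\vol(P)$ be the
normalized volume, which we also call the \emph{volume of $A$}. For a convex
set $P$ and real $\lambda\ge0$, the symbol $\lambda P$ denotes the dilate. We
say that a real number $t\ge0$ is \emph{admissible} for $A$ if
\begin{equation}\label{e:block}
  \Z^d\cap\big(t\gamma+(m-t)P\big)\seq mA
                          \quad\text{for every integer } m\ge t.
\end{equation}
The polytope on the left is $mP$ shrunk about its centroid by the factor
$1-t/m$. Any number larger than an admissible one is admissible. For $d=1$ we
have $V=l$ and $\gamma=l/2$, and Theorem~\ref{t:lev} says that $2k$ is
admissible. The qualitative statement holds in all dimensions.

\begin{theorem}[Khovanskii \cite{K}]\label{t:kh}
Every spanning set has an admissible number.
\end{theorem}

(Khovanskii shrinks about a different interior point, which does not matter
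for the existence statement.)

Making Theorem~\ref{t:kh} quantitative is a form of the multidimensional
Frobenius problem, on which see \cite{APP,FRZ}. Aliev and Henk~\cite{AH} gave
a bound in terms of the Gram determinant of the generators. For the full
description of $mA$, boundary included, effective thresholds were obtained by
Curran and Goldmakher~\cite{CG} when $P$ is a simplex, and by Granville,
Shakan, and Walker~\cite{GSW} in general. Granville, Smith, and
Walker~\cite{GSmW} reduced the general threshold to $(d+1)(v-d)V^2$, where $v$
is the number of vertices of $P$, and suggested that $V$ should suffice. None
of these bounds has the factor $1/n$ which is the point of the theorems of
Dixmier and Lev.

Our first result supplies this factor, with the sharp constant, in every
dimension.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Suppose that
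$A\seq\Z^d$ is a spanning set of size $n\ge d+2$ and volume $V$, and let
  $$ t:=(d+1)\max\Big\{\frac{V}{n-d-1},\,Cd^8\Big\}. $$
Then for any integer $m\ge t$, the sumset $mA$ contains all lattice points of
$t\gamma+(m-t)P$.
\end{theorem}

If $0\in A$, then the dilates $(m-t)P$ exhaust the cone generated by $A$, and
we obtain a multidimensional version of Dixmier's bound.

\begin{corollary}\label{c:frob}
Suppose that $A$ and $t$ are as in Theorem~\ref{t:main}, and that $0\in A$.
Then every lattice point of $t\gamma+\sum_{a\in A}\R_{\ge0}\,a$ is a sum of
elements of $A$.
\end{corollary}

For $d=1$ and $l\ge C(n-2)$ we have $t\gamma=l^2/(n-2)$, as in the conjecture
of Erd\H os and Graham.

Both statements are sharp up to an additive term $3(d+1)$, for all $d$ and
$n$. Let $e_1,\dotsc,e_d$ be the standard basis. Given integers $c\ge1$ and
$q\ge3$, put $l:=cq$ and
  $$ A:=\{0,q,2q,\dotsc,cq,\ l-1\}\,e_1\cup\{e_2,\dotsc,e_d\}. $$
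Here $n-d-1=c$ and $V=l$, and the first coordinate of $\gamma$ is $l/(d+1)$.
By Sylvester's formula, no sum of elements of $A$ has first coordinate
$(q-1)(l-2)-1$, and this number exceeds $(q-3)l$. Hence the conclusion of the
corollary requires
  $$ t>(d+1)\Big(\frac V{n-d-1}-3\Big). $$

Nor can one gain much, in general, by giving up the centroid. For integers
$q>s\ge1$ let
  $$ A:=\{0,qe_1,e_2,\dotsc,e_d\}+\{0,1,\dotsc,s\}\,e_1. $$
Now $n-d-1=(d+1)s$ and $V=q+ds$, so that $(d+1)V/(n-d-1)=q/s+d$. Every
translate of $dP$ contains a translate of the box $[0,q]\times[0,1]^{d-1}$,
while the first coordinates of the points of $mA$ occupy at most $ms+1$
residue classes modulo $q$. Suppose that \eqref{e:block} holds with $t\gamma$
replaced by any vector whatsoever. Taking $m=\lceil t\rceil+d$ we get
$ms+1\ge q$, whence $t>(d+1)(V/(n-d-1)-2)$.

\smallskip
Our second result concerns stability. By a \emph{lift} of a spanning set
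$B\seq\Z^D$ we mean a spanning subset of $\Z^{D+1}$ which is mapped
bijectively onto $B$ when the last coordinate is deleted.

\begin{theorem}\label{t:stab}
There is an absolute constant $C$ with the following property. Suppose that
$A\seq\Z^d$ is a spanning set of size $n\ge d+2$ and volume $V$, and write
$c:=n-d-1$.
\begin{itemize}
\item[(i)] Let $\rho\ge1$ and $V\ge Cd^8\rho^3c$. If $(d+1)V/(\rho c)$ is not
  admissible, then $A$ has a lift of volume less than $2\rho c$.
\item[(ii)] Let $0<\delta\le\frac1{16}(d+3)^{-3}$ and $V\ge Cd^8c$. If
  $(1-\delta)(d+1)V/c$ is not admissible, then $A$ is covered by $d+1$
  arithmetic progressions with the same difference and with at most
  $(1+3\delta)n$ terms altogether, unless $n=d+5$ and $A$ contains six points
  of the form $a+ip+jq$ with $i,j\ge0$ and $i+j\le2$.
\end{itemize}
\end{theorem}

By Lemma~\ref{l:mono} below, the lift in (i) contains at least a fraction
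$1/(2\rho)$ of the lattice points of its convex hull. Thus the sets whose
sumsets fill up slowly are shadows of dense sets of one dimension higher. For
$d=1$, results of the kind in (ii) are due to Hamidoune~\cite{H} and to
Hamidoune and Plagne~\cite{HP}; a six-element exception appears in the latter
paper too.

Two questions are left open. We do not know whether the term $Cd^8$ in
Theorem~\ref{t:main} can be dropped, as it can for $d=1$. Also, we prove
nothing about the layer of $mP$ outside $t\gamma+(m-t)P$, so the conjecture of
Granville, Smith, and Walker is not settled here.

The proofs do not use the one-dimensional theorems. If the sumsets of $A$ fill
up slowly, then a Fourier argument yields a lift of small volume $W$. The
vertical chords of its convex hull have mean length $W/((d+1)V)$, and one
always has $W\ge n-d-1$; this accounts for the value of $t$. The points missing
from the sumsets of the lift cause an error, which is affordable unless $W$ is
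very close to $n-d-1$. In that case we show that the lift lies on $d+1$
parallel lines, and we locate the missing points directly. The two theorems
are proved in Sections~\ref{s:main} and~\ref{s:stab}.

\section{The toolbox}\label{s:tools}

We start with two classical facts of convex geometry. The first is the
Minkowski--Radon theorem on the centroid (see~\cite{BF}). The second follows
by comparing the region under the graph with a cone.

\begin{theorem}\label{t:cent}
Suppose that $Q$ is a convex body of dimension $k$ with centroid $\gamma$.
\begin{itemize}
\item[(i)] For every $p\in Q$ we have $(k+1)\gamma-p\in kQ$. In particular, an
  affine function which is nonnegative on $Q$ takes at $\gamma$ at least
  $1/(k+1)$ of its maximum on $Q$.
\item[(ii)] The mean value of a nonnegative concave function on $Q$ is at
  least $1/(k+1)$ of its supremum.
\end{itemize}
\end{theorem}

For a lattice polytope $Q\seq\R^D$, let $N(Q)$ be the number of its lattice
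points. Let $V(Q)$ be its normalized volume with respect to the lattice points
of its affine hull; this is a positive integer, equal to $1$ if $Q$ is a
point. We put
  $$ g(Q):=V(Q)+\dim Q-N(Q). $$
The next lemma combines an inequality of Blichfeldt~\cite{B} with a special
case of Stanley's monotonicity theorem~\cite{St}.

\begin{lemma}\label{l:mono}
If $Q'\seq Q$ are lattice polytopes, then $0\le g(Q')\le g(Q)$. If $g(Q)=0$,
then every lattice point of $mQ$ is a sum of $m$ lattice points of $Q$.
\end{lemma}

\begin{proof}
If $Q'\ne Q$, choose a vertex of $Q$ outside $Q'$ and pass to the convex hull
of the other lattice points of $Q$. This lowers $N$ by $1$. Either the
dimension stays the same and the volume drops by at least $1$, or the
dimension drops by $1$ and the volume does not increase. So $g$ does not
increase, and induction gives $g(Q')\le g(Q)$. Since $g$ vanishes for a single
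point, it is always nonnegative.

Now take a triangulation of $Q$ having all lattice points of $Q$ as its
vertices. Its maximal simplices can be listed so that each one after the first
shares a facet with an earlier one, and so there are at least $N(Q)-\dim Q$ of
them. If $g(Q)=0$, then they all have volume $1$, which gives the second
assertion.
\end{proof}

The following classification is needed only for Theorem~\ref{t:stab}.

\begin{theorem}[Batyrev--Nill \cite{BN}]\label{t:bn}
Suppose that $Q\seq\R^D$ is a lattice polytope of dimension $D\ge2$ with
$g(Q)=0$. Then either the lattice projection along some primitive vector maps
$Q$ onto a simplex of dimension $D-1$ and normalized volume $1$, or an affine
automorphism of $\Z^D$ maps $Q$ onto $\conv\{0,2e_1,2e_2,e_3,\dotsc,e_D\}$.
\end{theorem}

Finally, we need a rectification lemma. The idea of using a large Fourier
coefficient to move a set into a short arc goes back to Freiman~\cite{F}; Green
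and Ruzsa~\cite{GR} obtain such a coefficient from the growth of iterated
sumsets. The distance to $0$ in $\R/\Z$ is denoted by $\|\cdot\|$.

\begin{lemma}\label{l:char}
Suppose that $G$ is a finite abelian group, that $L$ and $r$ are positive
integers, and that $0\in S\seq G$ with $|S|\ge e^{-L}|G|$. If
$(20L^2r)S\ne G$, then there is a nonzero homomorphism $\chi\colon G\to\R/\Z$
such that $\|\chi(s)\|<1/(6r)$ for all $s\in S$.
\end{lemma}

\begin{proof}
As $(5/4)^5>e$, there is an integer $j\in[0,5L-1]$ for which the set
$X:=(1+jr)S$ satisfies $|X+rS|\le\frac54|X|$. Write
$\widehat X(\chi):=\sum_{x\in X}e^{2\pi i\chi(x)}$, and choose a nonzero $\chi$
with $|\widehat X(\chi)|$ as large as possible.

For $h:=4L$ we have $hX\seq(20L^2r)S$, so some element of $G$ is not a sum of
$h$ elements of $X$. Fourier inversion and Parseval's identity then give
  $$ |X|^h\le\sum_{\psi\ne0}|\widehat X(\psi)|^h
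                               <|\widehat X(\chi)|^{h-2}\,|G||X|. $$
Since $|G|/|X|\le e^L\le2^{h-2}$, it follows that $|\widehat X(\chi)|>|X|/2$.

If $y\in rS$, then both $X$ and $X+y$ lie in $X+rS$, so their symmetric
difference has at most $|X|/2$ elements. Hence
$|1-e^{2\pi i\chi(y)}|\,|\widehat X(\chi)|\le|X|/2$, which yields
$\|\chi(y)\|<1/6$. Let $s\in S$, and apply this with $y=s,2s,\dotsc,rs$. If we
had $r\|\chi(s)\|\ge1/6$, then one of the first $r$ multiples of $\|\chi(s)\|$
would lie in $[1/6,1/3)$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Throughout, $A$, $n$, $P$, $\gamma$, and $V$ are as in the theorem, and
  $$ c:=n-d-1,\qquad \eps:=\frac1{4(d+3)^3}. $$
The volume of any other spanning set $B$ is denoted by $V(B)$. By
Lemma~\ref{l:mono},
\begin{equation}\label{e:blich}
  V(B)\ge\max\{1,|B|-D\}\quad\text{for every spanning } B\seq\Z^D.
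\end{equation}
In particular, $V>c$, and every lift of $A$ has volume at least $c$.

\subsection{The general setup}

For $b\in\R^D$ write $\hat b:=(1,b)\in\R^{D+1}$, and call the first coordinate
of a vector of $\R^{D+1}$ its \emph{height}. Given a spanning set $B\seq\Z^D$,
let $\cC(B)$ and $\cS(B)$ consist of the linear combinations of the vectors
$\hat b$, $b\in B$, with nonnegative real and nonnegative integer
coefficients, respectively. Their sections at height $m$ are $m\conv(B)$ and
$mB$.

We call $z\in\cC(B)$ a \emph{conductor} of $B$ if all lattice points of
$z+\cC(B)$ belong to $\cS(B)$. Thus $t$ is admissible for $A$ exactly when
$t\hat\gamma$ is a conductor of $A$. If $z$ is a conductor, then so is every
point of $z+\cC(B)$. By Theorem~\ref{t:cent}(i),
\begin{equation}\label{e:dom}
  (d+1)\theta\hat\gamma\in z+\cC(A)
      \quad\text{whenever $z\in\cC(A)$ has height at most $\theta$}.
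\end{equation}

\subsection{Finding a lift}

\begin{proposition}\label{p:lift}
Suppose that $B\seq\Z^D$ is spanning, and that $s\ge1$ and $\Lambda\ge D$ are
real numbers with $V(B)\le2^{\Lambda-D}|B|$. Then $B$ has either a conductor of
height at most $800\Lambda^4s$, or a lift of volume less than $V(B)/s$.
\end{proposition}

\begin{proof}
Choose $b_0,\dotsc,b_D\in B$ spanning a simplex of the largest possible
volume, and translate $B$ so that $b_0=0$. By Cramer's rule, for every
$b\in B$ the coordinates of $\hat b$ in the basis $\hat b_0,\dotsc,\hat b_D$
lie in $[-1,1]$. Let $H$ be the lattice generated by $b_1,\dotsc,b_D$, let
$G:=\Z^D/H$, and let $S$ be the image of $B$ in $G$. We have $|G|\le V(B)$, and
each coset of $H$ contains at most $3^D$ points of $B$. Therefore
$|G|/|S|\le3^\Lambda$. Put
  $$ L:=\lceil2\Lambda\rceil\le3\Lambda,\qquad
     r:=\lceil(D+1)s/3\rceil\le2\Lambda s,\qquad k:=20L^2r. $$

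Assume first that $kS=G$. We claim that
$z:=(k+D+1)(\hat b_0+\dotsb+\hat b_D)$ is a conductor; its height is
$(D+1)(k+D+1)\le800\Lambda^4s$. Let $x$ be a lattice point of $z+\cC(B)$. By
Carath\'eodory's theorem, $x=z+\sum_{i=0}^D\lambda_i\hat a_i$ with $a_i\in B$
and $\lambda_i\ge0$. Subtracting an element of $\cS(B)$, we may assume that all
$\lambda_i<1$. The vectors $\hat b_j$ generate $\Z\times H$, and $kS=G$. Hence
there are $a_1',\dotsc,a_k'\in B$ for which $x-\hat a_1'-\dotsb-\hat a_k'$ is
an integer combination of $\hat b_0,\dotsc,\hat b_D$. Each coefficient of this
combination is at least $(k+D+1)-(D+1)-k=0$, and so $x\in\cS(B)$.

Now assume that $kS\ne G$, and let $\chi$ be given by Lemma~\ref{l:char}.
Choose a linear form $\xi$ on $\R^D$ with $\xi(x)\equiv\chi(x+H)\pmod1$ for all
$x\in\Z^D$. For $b\in B$ let $\nu(b)$ be the integer nearest to $\xi(b)$, and
put
  $$ B':=\{(b,\nu(b))\colon b\in B\}\seq\Z^{D+1}. $$
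The points of $B'$ over $b_0,\dotsc,b_D$ lie on the graph of $\xi$. Some other
point of $B'$ does not, since $\chi\ne0$ and $B$ generates $\Z^D$. Thus $B'$
has dimension $D+1$. As $|\nu(b)-\xi(b)|<1/(6r)$, all chords of $\conv(B')$
parallel to the last axis are shorter than $1/(3r)$. Consequently,
  $$ (D+1)!\vol(\conv(B'))<\frac{(D+1)V(B)}{3r}\le\frac{V(B)}s. $$
The lattice generated by $B'$ has finite index in $\Z^{D+1}$ and projects onto
$\Z^D$. It is therefore mapped onto $\Z^{D+1}$ by a linear isomorphism which
preserves the first $D$ coordinates. This map does not increase volumes, and
it takes $B'$ to the required lift.
\end{proof}

\subsection{Descending from a lift}

Let $\tA$ be a lift of $A$, with convex hull $\tP$ and volume $W$. We call the
direction of the last axis \emph{vertical}, and write $\pi$ for the deletion
of the last coordinate. Over each $p\in P$ there is a vertical chord of $\tP$.
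Let $\gamma^+$ and $\gamma^-$ be the mean values, over $p\in P$, of its upper
and lower endpoints. Both points lie in $\tP$, by convexity, and both project
to $\gamma$. Hence
\begin{equation}\label{e:J}
  J:=[\hat\gamma^-,\hat\gamma^+]\seq\cC(\tA)
  \ \text{ is a vertical segment of length }\
  \frac{\vol(\tP)}{\vol(P)}=\frac W{(d+1)V}.
\end{equation}

We use this together with the following observation.

\begin{lemma}\label{l:desc}
Suppose that $I$ is a closed vertical segment of length at least $1$, all of
whose points are conductors of $\tA$. Then the point $\pi(I)$ is a conductor
of $A$.
\end{lemma}

\begin{proof}
A lattice point of $\pi(I)+\cC(A)$ has the form $x=\pi(I)+\pi(y)$ with
$y\in\cC(\tA)$. The segment $I+y$ lies over $x$ and has length at least $1$,
so it contains a lattice point. That point belongs to $\cS(\tA)$, and so
$x\in\cS(A)$.
\end{proof}

Suppose that $\tA$ has a conductor $z$ of height at most $\theta$. Applying the
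lemma to $I:=z+(d+1)(V/W)J$, and then using~\eqref{e:dom}, we find that
\begin{equation}\label{e:desc}
  (d+1)\Big(\frac VW+\theta\Big)\ \text{ is admissible for $A$}.
\end{equation}

\begin{proposition}\label{p:two}
Suppose that $K\ge V/c$, let $M:=800(d+1+\log_2K)^4$, and let $T\ge M$. Then
either $(d+1)T$ is admissible for $A$, or $A$ has a lift of volume $W<MV/T$
and the number
  $$ (d+1)\Big(\frac VW+\frac{2MW}c\Big) $$
is admissible for $A$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:lift} to $A$, with $\Lambda:=d+1+\log_2K$ and
$s:=T/M$. If there is a conductor of height at most $T$, then $(d+1)T$ is
admissible by~\eqref{e:dom}. Otherwise there is a lift $\tA$ of volume
$W<MV/T\le V$. Since $W\le Kn$, we can apply Proposition~\ref{p:lift} to $\tA$,
with the same $\Lambda$ and with $s:=2W/c$. By~\eqref{e:blich}, any lift of
$\tA$ has volume at least $\max\{1,c-1\}\ge c/2=W/s$. So $\tA$ has a conductor
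of height at most $2MW/c$, and \eqref{e:desc} applies.
\end{proof}

The term $2MW/c$ is harmless if $W\ge(1+\eps)c$. The next two subsections deal
with the lifts of smaller volume.

\subsection{Sets of nearly minimal volume}

\begin{lemma}\label{l:fib}
Suppose that $Q\seq\R^{k+1}$ is a lattice polytope of dimension $k+1\ge2$. Let
$Q':=\pi(Q)$ and $V':=V(Q')$, and let $f(p)$ be the length of the vertical
chord of $Q$ over $p\in Q'$.
\begin{itemize}
\item[(i)] If $f\ge1$ on $Q'$, then $g(Q)\ge(k-1)(V'-1)$.
\item[(ii)] For any lattice point $b_0\in Q'$ we have
  $g(Q)\ge\big(\frac12f(b_0)-1\big)(V'-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
All sums below run over the lattice points $b$ of $Q'$. Take a triangulation
of $Q'$ having all these points as its vertices, and let $\phi(b)\ge1$ be the
total normalized volume of the maximal simplices containing $b$. Since $f$ is
concave,
  $$ V(Q)=(k+1)!\int_{Q'}f\ge\sum\phi(b)f(b). $$
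Also $N(Q)\le\sum(f(b)+1)$, and $N(Q')\le V'+k$ by Lemma~\ref{l:mono}.
Therefore
\begin{equation}\label{e:fib}
  g(Q)\ge\sum(\phi(b)-1)f(b)-(V'-1).
\end{equation}
As $\sum(\phi(b)-1)=(k+1)V'-N(Q')\ge k(V'-1)$, this proves (i).

For (ii), start with a coarse lattice triangulation of $Q'$ in which $b_0$ is
a vertex of every maximal simplex. Obtain the triangulation above from it by
stellar subdivisions. Let $\lambda$ be the function which is affine on each
coarse simplex, equals $1$ at $b_0$, and vanishes at the other coarse
vertices. Then $f\ge f(b_0)\lambda$, and
$\sum\phi(b)\lambda(b)=(k+1)!\int_{Q'}\lambda=V'$. A lattice point $b\ne b_0$
with $\lambda(b)>0$ is not a vertex of $Q'$. It thus lies in at least two
maximal simplices of the fine triangulation, so that $\phi(b)-1\ge\phi(b)/2$.
Hence
  $$ \sum(\phi(b)-1)\lambda(b)\ge\phi(b_0)-1+\frac12\,(V'-\phi(b_0))
                                                  \ge\frac12\,(V'-1), $$
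and (ii) follows from~\eqref{e:fib}.
\end{proof}

\begin{proposition}\label{p:prism}
Suppose that $B\seq\Z^D$ is a spanning set of size $n$, where $D\ge2$, and that
$g:=V(B)+D-n$ satisfies $1\le g\le n/(4(D+2)^3)$. Then the lattice projection
along some primitive vector maps $\conv(B)$ onto a simplex of dimension $D-1$
and normalized volume $1$.
\end{proposition}

\begin{proof}
Let $Q:=\conv(B)$, so that $g(Q)\le g$, and let $l+1$ be the largest number of
collinear lattice points of $Q$.

Assume that $l\ge3$. Choose lattice coordinates in which a line with $l+1$ such
points is vertical, and let $V':=V(\pi(Q))$. If $V'\ge2$, then
Lemmas~\ref{l:mono} and~\ref{l:fib}(ii) give
  $$ n\le(l+1)(V'+D-1)\le8\Big(\frac l2-1\Big)(D+1)(V'-1)\le8(D+1)g, $$
contrary to the hypothesis. Thus $V'=1$, as wanted.

It remains to rule out $l\le2$. For $v\in\Z^D$, let $r(v)$ be the size of the
set $B_v:=\{b\in B\colon b+v\in B\}$. We claim that
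\begin{equation}\label{e:r}
  r(v)\le3(g+D)\quad\text{for all } v\ne0.
\end{equation}
Assuming that $B_v$ is nonempty, let $k+1$ be the dimension of the lattice
polytope $Q_v:=\conv(B_v)+[0,v]\seq Q$. If $k\le1$, then $Q_v$ has at most nine
lattice points, because two points congruent modulo $3$ would produce four
collinear ones; this gives~\eqref{e:r}. If $k\ge2$, we choose lattice
coordinates on the affine hull of $Q_v$ in which $v$ is vertical. By
Lemmas~\ref{l:mono} and~\ref{l:fib}(i), the projection of $Q_v$ has volume at
most $g+1$, and hence at most $g+1+k\le g+D$ lattice points. At most two
points of $B_v$ lie over each of them, and \eqref{e:r} follows again.

Since $r(0)=n$ and $\sum_vr(v)=n^2$, the Cauchy--Schwarz inequality
and~\eqref{e:r} yield
\begin{equation}\label{e:energy}
  \frac{n^4}{|2B|}\le\sum_vr(v)^2\le4(g+D)n^2\le4(D+1)gn^2.
\end{equation}
On the other hand, if $\sigma$ is a lattice simplex of dimension $D$, then
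$2\sigma$ has at most $\binom{D+2}2V(\sigma)$ lattice points. Indeed, write
such a point as a combination of the vertices of $\sigma$ with coefficients
adding up to $2$. There are at most $V(\sigma)$ choices for the fractional
parts of the coefficients, and then at most $\binom{D+2}2$ for the integer
parts. Triangulating $Q$ and using $V(B)\le2n$, we get $|2B|\le(D+1)(D+2)n$.
Now \eqref{e:energy} gives $n\le4(D+1)^2(D+2)g$, a contradiction.
\end{proof}

\subsection{The case where a lift has nearly minimal volume}

\begin{proposition}\label{p:small}
Suppose that $A$ has a lift of volume $W=c+g$ with $0\le g\le\eps c$. Then
every
  $$ t\ge\max\Big\{\frac{(d+1)V}{c+g/2},\ 8(d+1)^2\Big\} $$
is admissible for $A$.
\end{proposition}

\begin{proof}
Let $\tA$ be the lift, and $\tP$ its convex hull. If $g=0$, then
Lemma~\ref{l:mono} shows that $\tA$ consists of all lattice points of $\tP$,
that $g(\tP)=0$, and that $0$ is a conductor of $\tA$. The assertion then
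follows from~\eqref{e:desc}.

Let $g\ge1$. By Proposition~\ref{p:prism} with $D=d+1$, there are a basis
$u_0,\dotsc,u_d,w$ of $\Z^{d+2}$ and finite sets $A_0,\dotsc,A_d\seq\Z$ with
$\min(A_i)=0$ such that
  $$ \{\hat a\colon a\in\tA\}=\bigcup_{i=0}^d\,(u_i+A_iw). $$
(The vector $w$ need not be vertical.) Write $l_i:=\max(A_i)$. Then
$W=l_0+\dotsb+l_d$, and altogether the sets $A_i$ miss exactly $W+d+1-n=g$
integers of the respective intervals $[0,l_i]$.

Write the points of $\R^{d+2}$ as $m_0u_0+\dotsb+m_du_d+xw$. Call an index $i$
\emph{long} if $l_i\ge3g$. Long indices exist, as
$\max l_i\ge W/(d+1)\ge3g$. Consider the three linear forms
  $$ x,\qquad x':=m_0l_0+\dotsb+m_dl_d-x,\qquad
                                         \mu:=\sum_{i\ \text{long}}m_i. $$
All of them are nonnegative on $\cC(\tA)$. We also regard them as affine
functions on $\tP$.

\smallskip
\emph{Step 1. Every point of $\cC(\tA)$ satisfying
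\begin{equation}\label{e:safe}
  x\ge2g,\qquad x'\ge2g,\qquad\mu\ge2
\end{equation}
is a conductor of $\tA$.}

The inequalities persist when an element of $\cC(\tA)$ is added. It is thus
enough to show that a lattice point of $\cC(\tA)$ satisfying them lies in
$\cS(\tA)$; that is, $x\in m_0A_0+\dotsb+m_dA_d$. Since $\mu\ge2$, two of the
summands here are sets $A_i$ and $A_j$ with long, possibly equal, indices. An
integer of $[2g,l_i+l_j-2g]$ is a sum of an integer of $[0,l_i]$ and an integer
of $[0,l_j]$ in at least $2g+1$ ways. At most $2g$ of these ways involve a
missing integer. So $A_i+A_j$ contains this interval, which has more than $g$
elements. Consecutive elements of any $A_k$ differ by at most $g+1$. Hence
adding $A_k$ extends the interval by $l_k$ to the right. Adding all remaining
summands, we obtain all integers of $[2g,\sum m_kl_k-2g]$, and $x$ is one of
them.

\smallskip
\emph{Step 2. The inequality $\mu\ge2$ holds on the whole segment $tJ$.}

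The point $\gamma^+$ is the average of the centroids of the upper facets $F$
of $\tP$, taken with the weights $V(\pi(F))/V$. The same holds for $\gamma^-$
and the lower facets. At the vertices of $\tP$ the function $\mu$ takes only
the values $0$ and $1$. By Theorem~\ref{t:cent}(i), it is therefore at least
$1/(d+1)$ at the centroid of any facet on which it does not vanish
identically.

There is at most one facet $F$ on which $\mu$ does vanish identically. If it
exists, then exactly one index is long, so $\mu$ is one of the coordinates
$m_i$, and $V(F)\le3gd$ is the sum of the other $l_k$. Suppose that $F$ is not
vertical, and let $h\ge1$ be the absolute value of $\mu$ at the vertical unit
vector. Then $\pi$ maps the lattice $\Z^{d+2}\cap\ker\mu$ onto a sublattice of
index $h$, so $V(\pi(F))=hV(F)$. Since $0\le\mu\le1$ on $\tP$, the vertical
chords of $\tP$ have length at most $1/h$, and so $h\le(d+1)V/W$
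by~\eqref{e:J}. The weight of $F$ is thus at most $3gd(d+1)/W\le1/2$.

In all cases $\mu(\gamma^\pm)\ge1/(2(d+1))$, and the claim follows from
$t\ge4(d+1)$.

\smallskip
\emph{Step 3. Each of the first two inequalities in \eqref{e:safe} fails on at
most a fraction $g/(4W)$ of $tJ$.}

Let $\ell$ be $x$ or $x'$. Its maximum on $\tP$ is $\max l_i\ge W/(d+1)$. The
maximum of $\ell$ on the vertical chord over $p\in P$ is a nonnegative concave
function of $p$. It is attained at the upper endpoint for all $p$, or at the
lower endpoint for all $p$. Theorem~\ref{t:cent}(ii) now gives
  $$ \max\{\ell(\gamma^+),\ell(\gamma^-)\}\ge W/(d+1)^2. $$
As $\ell$ is affine and nonnegative on $tJ$, the fraction of $tJ$ on which
$\ell<2g$ is at most $2g(d+1)^2/(tW)\le g/(4W)$.

\smallskip
By Steps 2 and 3 and by~\eqref{e:J}, the points of $tJ$
satisfying~\eqref{e:safe} form a closed segment of length at least
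  $$ \Big(1-\frac g{2W}\Big)\frac{tW}{(d+1)V}=\frac{t(c+g/2)}{(d+1)V}\ge1. $$
By Step 1 and Lemma~\ref{l:desc}, the point $t\hat\gamma$ is a conductor of
$A$.
\end{proof}

\subsection{Conclusion of the proof}\label{s:end}

Let $M=800(d+1+\log_2K)^4$, as in Proposition~\ref{p:two}. We fix the absolute
constant $C\ge1$ so that, for all $d\ge1$ and $\rho\ge1$,
\begin{equation}\label{e:C}
  K\ge Cd^8\rho^3\quad\text{implies}\quad K\ge16M^2\rho^2.
\end{equation}
This is possible because $M^2=O(d^8+K^{1/3})$, while the first inequality gives
$K/\rho^2\ge\max\{Cd^8,\,C^{2/3}K^{1/3}\}$.

Put $K:=\max\{V/c,\,Cd^8\}$. Then $K\ge16M^2$, and also $M\ge1/\eps$. We have to
show that $(d+1)K$ is admissible. If $A$ has a lift of volume at most
$(1+\eps)c$, this follows from Proposition~\ref{p:small}. If it has no such
lift, we prove the stronger assertion that
\begin{equation}\label{e:gain}
  (1-\eps/4)(d+1)K\ \text{ is admissible}.
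\end{equation}

Apply Proposition~\ref{p:two} with $T:=K/2$. The first alternative
implies~\eqref{e:gain}. In the second alternative, $y:=W/c$ lies in
$[1+\eps,2M]$, and the number $(d+1)(K/y+2My)$ is admissible. The function
$K/y+2My$ is convex, so it suffices to estimate it at the two endpoints. At
$y=1+\eps$ it is at most
  $$ (1-\eps/2)K+4M\le(1-\eps/4)K, $$
and at $y=2M$ it equals $K/(2M)+4M^2\le K/2$. This establishes~\eqref{e:gain},
and with it Theorem~\ref{t:main}. \qed

\section{Proof of Theorem~\ref{t:stab}}\label{s:stab}

We keep the constant $C$ and the notation of Section~\ref{s:end}. Under the
assumptions of either part, $K=V/c$.

For (i), we have $K\ge16M^2\rho^2$ by~\eqref{e:C}. Apply
Proposition~\ref{p:two} with $T:=K/\rho$. As $(d+1)T$ is not admissible, $A$
has a lift whose volume $W$ satisfies $W<M\rho c$ and
  $$ \frac K\rho<\frac VW+\frac{2MW}c<\frac VW+2M^2\rho
                                          \le\frac VW+\frac K{2\rho}. $$
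Thus $W<2\rho V/K=2\rho c$.

For (ii), let $t:=(1-\delta)(d+1)K$. Since $\delta\le\eps/4$ and $t$ is not
admissible, \eqref{e:gain} fails. Hence $A$ has a lift $\tA$ of volume $c+g$
with $0\le g\le\eps c$. We have $t\ge8(d+1)^2$, so Proposition~\ref{p:small}
forces $t<(d+1)V/(c+g/2)$. This means that
  $$ g<\frac{2\delta c}{1-\delta}\le3\delta n. $$

Apply Proposition~\ref{p:prism} if $g\ge1$, and Theorem~\ref{t:bn} if $g=0$.
There are two possibilities. In the first, $\conv(\tA)$ has a lattice
projection onto a simplex of dimension $d$ and volume $1$. As in the proof of
Proposition~\ref{p:small}, the set $\tA$ then lies in $d+1$ arithmetic
progressions with the same difference and with $n+g$ terms altogether. Their
images under $\pi$ cover $A$. In the second, $g=0$, and up to an affine
automorphism of $\Z^{d+1}$ the set $\tA$ consists of the $d+5$ lattice points
of $\conv\{0,2e_1,2e_2,e_3,\dotsc,e_{d+1}\}$. Then $n=d+5$, and the six lattice
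points of the triangle $\conv\{0,2e_1,2e_2\}$ give six points of $A$ of the
stated form. \qed

\end{document}
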